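\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Lam}{\Lambda}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
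\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Holonomy and the monodromy-weight conjecture]
{Holonomy of Overconvergent $F$-isocrystals and the
Monodromy-Weight Conjecture over Log Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an archimedean bound for the holonomy of a pure overconvergent
$F$-isocrystal, or of a pure lisse $\ell$-adic sheaf, along closed chains
of projective subvarieties of a smooth variety over a finite field.
No geometric origin is assumed. From this bound we deduce a maximum
principle on semistable curves. It bounds the defect of the $p$-adic
monodromy-weight conjecture with such coefficients on every log curve,
and it proves the conjecture when one component of the curve has no
extra invariants. The same follows for smooth projective families over
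log curves which are pulled back from a smooth base.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $f:\cY\to X$ be a smooth projective morphism of smooth varieties over
a finite field of characteristic $p$. Berthelot conjectured that the
relative rigid cohomology of $f$ is an overconvergent $F$-isocrystal.
Shiho \cite{Sh} built the theory of relative log convergent cohomology
and proved a version of this conjecture for families with a good log
smooth compactification. The overconvergence is now known without that
hypothesis; see \cite{La}, \cite{EV}, \cite{Qi}. Weights are also
available for these coefficients, by Abe and Caro \cite{AC}.

The main structural question which remains for log convergent cohomology
is the monodromy-weight conjecture (\cite{Mo}, \cite[\S 13]{Na2}). Kato's
form of it concerns every projective simple normal crossing log scheme
over a log point, smoothable or not. Known cases include degenerations of
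surfaces (\cite{RZ}, \cite{Mo}), degenerations in equal characteristic
(\cite{De}, \cite{LP}) and complete intersections in toric varieties
(\cite{Sc}, \cite{BKV}). With coefficients there is a difficulty already
for curves: Chiarellotto, Coleman, Di Proietto and Iovita \cite{CCDI}
showed that the invariant cycle theorem can fail for a convergent
$F$-isocrystal on a semistable curve. Over $\C$, statements of this kind
are proved with a positive definite metric. A pure $F$-isocrystal comes
with no such metric, and on a base of dimension at least two it is not
even known to be of geometric origin (cf.\ \cite[Question 1.4]{Dr}).

In this paper we prove one of the inequalities which a metric would give.
Let $\cE$ be a pure overconvergent $F$-isocrystal on a smooth variety $X$.
Along a smooth projective variety mapping to $X$, one can project a fiber
of $\cE$ onto the constant part and carry it to any other point. Doing
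this around a closed chain of such varieties gives an endomorphism, the
\emph{holonomy} of the chain. It is not a Frobenius element, so purity
gives no direct information on it. Our first main result
(Theorem \ref{chi}) is that there is a homomorphism $\chi$ to $\C$,
defined on a ring containing all eigenvalues $\lambda$ of all holonomies,
such that
$$|\chi(\lambda)|\le 1$$
for all of them at once. In particular, if $\cE$ is constant on each
component of a nodal curve in $X$, then $\chi$ turns the character of its
monodromy on the dual graph into a unitary character. The closest earlier
result known to us is over $\C$: it is the theorem of Lasell and
Ramachandran \cite{LR} (see also \cite[\S 8]{Br}), which rests on harmonic
maps.

Our second main result (Theorem \ref{mw}) concerns a connected strictly
semistable log curve $C=\bigcup_v C_v$ with an arbitrary morphism to $X$.
The morphism is not assumed to extend to any smoothing of $C$. If $N$ is
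the monodromy operator on the first log convergent cohomology of $C$ with
coefficients in $\cE$, we show that
$$\dim \bigl(\Ker N/H^1_{\mathrm{rig}}(C,\cE)\bigr)\ \le\
\min_v \dim H^0(C_v,\cE)-\dim H^0(C,\cE).$$
We deduce the monodromy-weight conjecture and the invariant cycle theorem
whenever the spaces $H^0(C_v,\cE)/H^0(X,\cE)$ have no Frobenius eigenvalue
in common, for example when one of them is zero. Under the same
condition we obtain Kato's conjecture, $p$-adic and $\ell$-adic, for the
log schemes $\cY\times_XC$ in every dimension (Theorem \ref{family}).

We do not prove the monodromy-weight conjecture in general, and we have
not been able to remove the above condition even for log curves. Nor do
we prove that $\chi$ is injective. Remark \ref{limit} describes what is
left.

The sections are arranged as follows. Section 1 defines the holonomy and
the averaging operator of a network of subvarieties, and shows that the
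eigenvalues of these operators form a convex multiplicative set.
In Section 2 we use the purity of intermediate extensions on a contracted
surface to show that a sufficiently large integer is not an eigenvalue of
the adjacency operator of a nodal curve. The threshold is linear in the
genus and the degree. In Section 3 we take twisted fiber powers of the
curve over $\PP^1$. They raise a normalized eigenvalue to the $m$-th
power, while the normalized threshold grows only linearly in $m$. This
excludes all rational eigenvalues greater than $1$, and Gelfand's theorem
then produces $\chi$. The use of high powers to remove a constant goes
back to Rankin and Deligne; the fiber powers are what makes it work here.
Section 4 contains the applications to log curves.

\section*{Convention}

(1) $\F$ is an algebraic closure of $\F_p$. Varieties are quasi-projective
over $\F$, and points are $\F$-points. Any finite collection of data is
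defined over a finite subfield $k$, which we enlarge freely. A \emph{nodal
curve} is a projective reduced curve with only nodes as singularities and
with smooth irreducible components.

(2) We fix a prime $\ell$, possibly equal to $p$, put $\Lam:=\ol{\Q}_\ell$
and fix an isomorphism $\iota:\Lam\to\C$. If $\ell=p$, we identify $\F$
with the residue field of $\Lam$. A \emph{coefficient} on $X$ is then an
overconvergent $F$-isocrystal on a model $X_k/K$, where $K\subset\Lam$ is
a finite extension of $\Q_p$ with residue field $k$ and the Frobenius is
the $K$-linear one. The symbols $\cE_x$ and $H^i(X,\cE)$ denote the fiber
and the rigid cohomology, tensored with $\Lam$. If $\ell\ne p$, a
coefficient is a lisse Weil $\Lam$-sheaf on a model, and $H^i(X,\cE)$ is
its geometric cohomology. `Pure' means $\iota$-pure of some weight.

(3) The pull-back of $\cE$ is often denoted by $\cE$ again. We put
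$h^0:=\dim H^0$.

(4) For $\ell=p$ we use the six operations and the t-structure of
\cite{AC}, together with the duality and the cycle classes of
\cite[\S 1.5, \S 3.1]{Ab}. We write them as in the $\ell$-adic theory, so
that $\cE[\dim X]$ is perverse when $X$ is smooth.

\section{Holonomy and networks}

This section introduces the operators which we are going to estimate.
We begin with three known properties of $H^0$.

\begin{prop}\label{facts}
Let $Z,Z'$ be smooth connected varieties and let $\cE,\cE'$ be
coefficients on them.
\begin{enumerate}
\item If $\cE$ is pure, the pairing
$H^0(Z,\cE)\times H^0(Z,\cE^\vee)\to\Lam$ is perfect.
\item $H^0(Z\times Z',\cE\boxtimes\cE')=H^0(Z,\cE)\otimes H^0(Z',\cE')$.
\item If $Z$ is projective of dimension at least two and $D\subset Z$ is
a smooth ample divisor, then $H^0(Z,\cE)\to H^0(D,\cE)$ is bijective.
\end{enumerate}
\end{prop}

\begin{proof}
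A pure coefficient is semisimple once the Frobenius structure is
forgotten (\cite[3.4.1]{De}, \cite[\S 4.3]{AC}), and this gives (1).
Assertion (2) is the K\"unneth formula. For (3), the variety
$Z\setminus D$ is smooth and affine, so its cohomology vanishes above its
dimension. By Poincar\'e duality its $H^0_c$ and $H^1_c$ vanish. For the
K\"unneth formula and the duality when $\ell=p$, see \cite{Ke}.
\end{proof}

Let $\cE$ be a pure coefficient on a smooth connected variety $X$. Let
$g:Z\to X$ be a morphism from a smooth projective connected variety, which
may be a point, and let $z\in Z$. By Proposition \ref{facts} (1) there is
a unique linear map $P_z:\cE_{g(z)}\to H^0(Z,\cE)$ satisfying
\begin{equation}\label{proj}
\langle P_z(u),\varphi\rangle=\langle u,\varphi(z)\rangle
\qquad (u\in\cE_{g(z)},\ \varphi\in H^0(Z,\cE^\vee)).
\end{equation}
We have $P_z(s(z))=s$ for $s\in H^0(Z,\cE)$. By Proposition \ref{facts}
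(2) we have $P_{(z,z')}=P_z\otimes P_{z'}$ for external products. By (3),
$P_z$ does not change if $Z$ has dimension at least two and is replaced by
a smooth ample divisor through $z$.

\begin{defn}
A \emph{loop} $\gamma$ of length $n$ in $X$ consists of morphisms
$g_i:Z_i\to X$ as above and points $a_i,b_i\in Z_i$ $(i\in\Z/n\Z)$ with
$g_i(b_i)=g_{i+1}(a_{i+1})$. Its \emph{holonomy} is the endomorphism
$\hol_\gamma:=T_n\cdots T_1$ of $H^0(Z_1,\cE)$, where
$$T_i:H^0(Z_i,\cE)\lra H^0(Z_{i+1},\cE),\qquad
T_i(s):=P_{a_{i+1}}(s(b_i)).$$
\end{defn}

\begin{defn}
A \emph{network} $\cN$ in $X$ consists of
\begin{enumerate}
\item a finite set $V$ of vertices and morphisms $g_v:Z_v\to X$
$(v\in V)$ as above;
\item a finite set $H$ of half-edges, a map $h\mapsto v(h)$ from $H$ to
$V$, and points $z_h\in Z_{v(h)}$;
\item an involution $h\mapsto\bar h$ of $H$ such that $z_h$ and
$z_{\bar h}$ have the same image in $X$.
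\end{enumerate}
The involution may have fixed points, and the $z_h$ need not be distinct.
The \emph{adjacency operator} of $(\cN,\cE)$ is the endomorphism $A$ of
$\bigoplus_vH^0(Z_v,\cE)$ given by
$$(As)_v:=\sum_{v(h)=v}P_{z_h}\bigl(s_{v(\bar h)}(z_{\bar h})\bigr).$$
We call $\cN$ \emph{regular of degree $d\ge1$} if every vertex carries $d$
half-edges. In this case $A/d$ is called the \emph{averaging operator}.
\end{defn}

A nodal curve with a morphism to $X$ defines a network: the $Z_v$ are its
components and the half-edges are the branches at the nodes. In any
network, a closed walk of length $m$ in the underlying graph defines a
loop $\gamma$ of length $m$, and expanding $A^m$ gives
\begin{equation}\label{walk}
\Tr(A^m)=\sum_{\gamma}\Tr(\hol_\gamma),
\end{equation}
the sum being taken over these walks.

\begin{defn}
Let $\cS\subset\Lam$ be the set of the eigenvalues of the averaging
operators of all pairs $(\cN,\cE)$, where $\cN$ is a regular network in a
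smooth connected variety $X$, $\cE$ is a pure coefficient on $X$, and $X$
is arbitrary.
\end{defn}

\begin{lem}\label{convex}
The set $\cS$ contains $\pm1$. It is stable under multiplication and under
convex combinations with rational weights.
\end{lem}

\begin{proof}
Two points joined by one edge, with the constant coefficient, give $\pm1$.
Let $\cN,\cN'$ be regular networks of degrees $d,d'$ in $X,X'$, with
adjacency operators $A,A'$ for $\cE,\cE'$. We define two networks in
$X\times X'$ and use the coefficient $\cE\boxtimes\cE'$. Both have the
vertex set $V\times V'$ and the varieties $Z_v\times Z'_{v'}$.

The first has the half-edges $(h,h')\in H\times H'$, the points
$(z_h,z'_{h'})$ and the componentwise involution. Its degree is $dd'$ and
its adjacency operator is $A\otimes A'$. This proves stability under
multiplication.

For the second, choose points $o_v\in Z_v$ and $o'_{v'}\in Z'_{v'}$. Take
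the half-edges $(H\times V')\sqcup(V\times H')$, the points $(z_h,o'_{v'})$
and $(o_v,z'_{h'})$, and the involution induced by those of $H$ and $H'$.
The degree is $d+d'$ and the adjacency operator is
$A\otimes1+1\otimes A'$. So $(d\mu+d'\mu')/(d+d')\in\cS$ for eigenvalues
$\mu,\mu'$ of $A/d,A'/d'$. Repeating every half-edge of $\cN$ the same
number $b$ of times replaces $(d,A)$ by $(bd,bA)$, and likewise for
$\cN'$. Hence all rational weights occur.
\end{proof}

\section{Intersection forms with coefficients}

In this section we exclude large integers from the spectrum of the
adjacency operator of a nodal curve. The first proposition is the familiar
nondegeneracy of the intersection form on the fiber of a resolution
(cf.\ \cite{dCM}), stated with coefficients. It depends on the following
theorem (\cite[5.1.14, 5.3.2]{BBD} for $\ell\neq p$,
\cite[Main Theorem]{AC} for $\ell=p$): the intermediate extension of a pure
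perverse object is pure of the same weight, and the ordinary pull-back
preserves the condition `of weights $\le w$'.

\begin{prop}\label{surface}
Let $\pi:S\to T$ be a proper birational morphism of surfaces, with $S$
smooth, which is an isomorphism outside a point $o\in T$. Assume that
$C:=\pi^{-1}(o)_{\mathrm{red}}$ is a nodal curve whose components satisfy
$C_v^2=-n$. Let $\cE$ be a pure coefficient on $S$, and let $A$ be the
adjacency operator of $(C,\cE)$. Then $A-n$ is bijective.
\end{prop}

\begin{proof}
Let $w$ be the weight of $\cE$. Let $i:\{o\}\to T$ and
$j:S\setminus C\to T$ be the immersions. Localization and proper base
change give an exact sequence
\begin{equation}\label{link}
H^1(i^*Rj_*\cE)\lra H^2_C(S,\cE)\lra H^2(C,\cE).
\end{equation}
The object $Q:=j_{!*}(\cE[2])$ is pure of weight $w+2$, and
$H^0(i^!Q)=0$. By the triangle $i^!Q\to i^*Q\to i^*Rj_*\cE[2]$, the first
term of \eqref{link} is a quotient of $H^{-1}(i^*Q)$. So it has weights
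$\le w+1$.

The cohomology of $\cE$ with support in a point of $S$ is concentrated in
degree $4$. Hence the Mayer--Vietoris sequences and the Gysin isomorphisms
give
$$H^2_C(S,\cE)=\bigoplus_vH^0(C_v,\cE)(-1),\qquad
H^2(C,\cE)=\bigoplus_vH^2(C_v,\cE).$$
The first space is pure of weight $w+2$. Therefore the second map in
\eqref{link} is injective.

Let us compute this map. Poincar\'e duality and Proposition \ref{facts}
(1) give identifications
$$H^2(C_v,\cE)(1)=H^0(C_v,\cE^\vee)^\vee=H^0(C_v,\cE).$$
By \eqref{proj}, they turn the Gysin map $\cE_z\to H^2(C_v,\cE)(1)$ of a
point $z\in C_v$ into $P_z$. The Gysin isomorphism for $C_u\subset S$ is
the product with the class of $C_u$ in $H^2_{C_u}(S,\Lam)(1)$. If $u\ne v$,
this class restricts on $C_v$ to the sum of the classes of the points of
$C_u\cap C_v$, because the intersection is transversal. So the component
from $u$ to $v$ is $s\mapsto\sum_{z\in C_u\cap C_v}P_z(s(z))$. The
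component from $v$ to $v$ is the product with a class of degree $C_v^2=-n$.
Thus the map is $A-n$, which is therefore injective, hence bijective.
\end{proof}

Next we realize a given curve as an exceptional divisor. It is essential
for us that the bound on $n$ is explicit.

\begin{lem}\label{realize}
Let $g:C\to X$ be a morphism from a connected nodal curve to a smooth
variety. Assume that every component $C_v$ contains exactly $d\ge1$ nodes,
and that $g^*T_X$ is a quotient of a finite sum of line bundles which have
degree $\ge-a$ on every component, where $a\ge0$. Let $n$ be an integer
with
\begin{equation}\label{threshold}
n\ge 2d+a+2\,\mathrm{genus}(C_v)\qquad\text{for all }v.
\end{equation}
Then there are $\pi:S\to T$ as in Proposition \ref{surface}, with
exceptional curve $C$ and $C_v^2=-n$, and a morphism $S\to X$ extending $g$.
\end{lem}

\begin{proof}
Mark enough points on $C$ to make it stable. In an \'etale chart of the
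moduli stack of stable pointed curves \cite{Kn}, take a smooth curve through
the corresponding point which is transversal to every branch of the
boundary. The total space of the resulting family is smooth along $C$.
After compactifying and resolving, we get a smooth projective surface
fibered over a curve, with $C$ as a fiber. There $C_v^2=-d$.

Blow up $n-d$ smooth points of $C$ on each $C_v$. We obtain a smooth
projective surface $S_1$ containing $C$, with $C_v^2=-n$. As $n>d$, the
intersection matrix of $C$ is negative definite. Over $\F$ such a curve can
be contracted to a point $o$ of a normal projective surface $T_1$
\cite[Theorem 2.9]{Ar1}.

Let $I$ be the ideal of $C$ in $S_1$. The line bundle $I^m/I^{m+1}$ has
degree $m(n-d)$ on $C_v$. So, for $m\ge1$, the sheaf
$g^*T_X\otimes I^m/I^{m+1}$ is a quotient of a sum of line bundles whose
degree on each $C_v$ is at least
$$n-d-a>2\,\mathrm{genus}(C_v)-2+d=\deg(\omega_C|_{C_v}).$$
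By Serre duality its $H^1$ vanishes. Since $X$ is smooth, this group
contains the obstruction to extending a morphism from $V(I^m)$ to
$V(I^{m+1})$. Hence $g$ extends to the formal completion of $S_1$ along $C$.

By Grothendieck's existence theorem \cite[5.4.1]{EGA}, the extension comes
from a morphism $S_1\times_{T_1}\Spec\widehat{\cO}_{T_1,o}\to X$. Now apply
Artin approximation \cite[Corollary 2.2]{Ar2} to the functor
$T\mapsto\Hom(S_1\times_{T_1}T,X)$. We obtain a connected affine \'etale
neighborhood $T$ of $o$, which we may assume to have one point over $o$, and
a morphism $S:=S_1\times_{T_1}T\to X$ which agrees with the given one on the
fiber over $o$. Its restriction to $C$ is $g$.
\end{proof}

\begin{cor}\label{large}
Let $g:C\to X$ and $n$ be as in Lemma \ref{realize}, except that $C$ need
not be connected. Then, for every pure coefficient $\cE$ on $X$, the integer
$n$ is not an eigenvalue of the adjacency operator of $(C,\cE)$.
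\end{cor}

\begin{proof}
For each connected component of $C$, apply Proposition \ref{surface} to the
pull-back of $\cE$ to the surface $S$ of Lemma \ref{realize}.
\end{proof}

\section{The archimedean bound}

We now improve Corollary \ref{large} to a sharp statement which does not
involve the genus or the degree, and then derive the bound on the holonomy.

\begin{thm}\label{rational}
The set $\cS$ contains no rational number greater than $1$.
\end{thm}

We first bring a possible counterexample into a convenient form.

\begin{lem}\label{normal}
If $\cS$ contains a rational number greater than $1$, then there is a pair
$(\cN,\cE)$, with $\cN$ regular of degree $d$, such that:
\begin{enumerate}
\item each $Z_v$ is a curve with $2\,\mathrm{genus}(Z_v)\le d$, and the $d$
points $z_h$ on it are distinct;
\item $v(h)\ne v(\bar h)$ for every $h$;
\item the adjacency operator has an eigenvalue $e\in\Z$ with $e>d$.
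\end{enumerate}
\end{lem}

\begin{proof}
Start with a network whose averaging operator has a rational eigenvalue
greater than $1$. Repeating the half-edges, we arrange (3). Replace $Z_v$ by
$Z_v\times\PP^1$ and lift the $z_h$ to distinct points. By Bertini's theorem
we can cut $Z_v\times\PP^1$ down to a curve by successive smooth ample
divisors through these points. By Proposition \ref{facts}, these operations
do not change $A$.

Next add to every vertex $d'$ half-edges with $\bar h=h$, placed at new
distinct points. This replaces $(d,A,e)$ by $(d+d',A+d',e+d')$. So (3) is
preserved, and (1) holds if $d'$ is large.

Finally replace $V$ and $H$ by $V\times\{\pm1\}$ and $H\times\{\pm1\}$, with
the involution $(h,\pm1)\mapsto(\bar h,\mp1)$. This gives (2). If $As=es$,
then $(s,s)$ is an eigenvector of the new operator with the eigenvalue $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
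Assume the contrary, and take $X$, $\cN$, $\cE$, $d$ and $e$ as in Lemma
\ref{normal}. Choose an ample line bundle $\mathcal L$ on $X$ such that
$T_X\otimes\mathcal L$ is globally generated, and put
$a_0:=\max_v\deg g_v^*\mathcal L$.

The reduced divisor $\sum_{v(h)=v}z_h$ on $Z_v$ has degree
$d\ge2\,\mathrm{genus}(Z_v)$, so it is base point free. Hence it is the
polar divisor of a function $u_v:Z_v\to\PP^1$. This morphism has degree $d$
and is \'etale over $\infty$. In particular it is separable, and there is a
finite set $B\subset\F$ outside which all the $u_v$ are \'etale.

Fix $m\ge1$, and choose $c_1,\dots,c_m\in\F$ such that the sets $B+c_j$ are
pairwise disjoint. For $\bv=(v_1,\dots,v_m)\in V^m$, let
$$C_{\bv}\subset Z_{v_1}\times\dots\times Z_{v_m}$$
be the fiber product over $\PP^1$ of the morphisms $u_{v_j}+c_j$. Over each
point of $\PP^1$ at most one of them is ramified. So $C_{\bv}$ is a smooth
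curve. We record three properties of it.

(a) For $j\ge2$, the curve $C_{(v_1,\dots,v_j)}$ is the inverse image of the
diagonal under a finite morphism
$$C_{(v_1,\dots,v_{j-1})}\times Z_{v_j}\lra\PP^1\times\PP^1.$$
So it is a smooth ample divisor in this surface. By induction and
Proposition \ref{facts}, the curve $C_{\bv}$ is connected and
$$H^0(C_{\bv},\cE^{\boxtimes m})=\bigotimes_{j=1}^mH^0(Z_{v_j},\cE).$$
The same holds for $\cE^\vee$. By \eqref{proj}, the projection at a point
$(y_1,\dots,y_m)$ of $C_{\bv}$ is $P_{y_1}\otimes\dots\otimes P_{y_m}$.

(b) The fiber of $C_{\bv}$ over $\infty$ consists of all the $d^m$ points
$z_{\bh}:=(z_{h_1},\dots,z_{h_m})$, where $\bh=(h_1,\dots,h_m)$ satisfies
$v(h_j)=v_j$.

(c) Each projection $C_{\bv}\to Z_{v_j}$ has degree $d^{m-1}$. The relative
dualizing sheaf of $C_{\bv}$ over $\PP^1$ is the tensor product of the
pull-backs of those of the $Z_{v_j}$. Therefore
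$$2\,\mathrm{genus}(C_{\bv})=2-2d^m+d^{m-1}\sum_{j=1}^m
\bigl(2\,\mathrm{genus}(Z_{v_j})-2+2d\bigr)\le3md^m.$$

Glue the curves $C_{\bv}$ by identifying $z_{\bh}$ with $z_{\bar{\bh}}$,
where $\bar{\bh}:=(\bar h_1,\dots,\bar h_m)$. By Lemma \ref{normal} (1) and
(2) this gives a nodal curve $C^{(m)}$ with $d^m$ nodes on each component.
The morphisms $g_v$ induce a morphism $C^{(m)}\to X^m$. By (a) and (b), the
adjacency operator of $(C^{(m)},\cE^{\boxtimes m})$ is $A^{\otimes m}$. So it
has the integer $e^m$ as an eigenvalue.

The tangent bundle of $X^m$ is a quotient of a sum of copies of the line
bundles $\mathrm{pr}_j^*\mathcal L^{-1}$. By (c), these have degree
$\ge-a_0d^{m-1}$ on every $C_{\bv}$. Hence the condition \eqref{threshold}
holds for $C^{(m)}$ and $n=e^m$ as soon as
$$e^m\ge(2+a_0+3m)\,d^m.$$
Since $e>d$, this is true for large $m$. This contradicts Corollary
\ref{large}.
\end{proof}

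Let $R\subset\Lam$ be the $\Q$-algebra generated by $\cS$, and let $\ol R$ be
its integral closure in $\Lam$. We shall use two elementary facts. First, if
$F$ is an endomorphism of a finite-dimensional $\Lam$-vector space and
$\Tr(F^m)\in\ol R$ for all $m\ge1$, then the eigenvalues of $F$ lie in
$\ol R$, by Newton's identities. Second, if finitely many complex numbers
$x_j$ satisfy $|\sum_jx_j^m|\le c\rho^m$ for all $m\ge1$, then
$|x_j|\le\rho$ for all $j$; this is seen from the poles of
$\sum_j(1-x_jt)^{-1}$.

\begin{thm}\label{chi}
There is a ring homomorphism $\chi:\ol R\to\C$ with the following properties.
\begin{enumerate}
\item $|\chi(\mu)|\le1$ for every $\mu\in\cS$.
\item For every pure coefficient $\cE$ on a smooth connected variety $X$ and
every loop $\gamma$ in $X$, each eigenvalue $\lambda$ of $\hol_\gamma$ lies
in $\ol R$ and satisfies $|\chi(\lambda)|\le1$.
\end{enumerate}
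\end{thm}

\begin{proof}
By Lemma \ref{convex}, the union of the sets $t\cS$ $(t\in\Q_{>0})$ is a
$\Q$-algebra, so it equals $R$. For $x\in R$ put
$$\|x\|:=\inf\{t\in\Q_{>0}\mid x\in t\cS\}.$$
By the same lemma, this function is subadditive and submultiplicative, and
$\|tx\|=|t|\,\|x\|$ for $t\in\Q$. Theorem \ref{rational} says that $\|1\|=1$.
So the separated completion of $R$ is a nonzero commutative unital real
Banach algebra. By Gelfand's theorem it has a homomorphism to $\C$, and such
a homomorphism has norm at most $1$. We obtain $\chi:R\to\C$ satisfying (1).
As $\C$ is algebraically closed, $\chi$ extends to $\ol R$.

We prove (2). Let $n$ be the length of $\gamma$, let $r$ be the rank of $\cE$,
and let $\gamma'$ be the reversed loop. For $m\ge1$ put $L:=mn$. Traversing
$\gamma$ $m$ times defines a regular network of degree $2$ whose graph is a
cycle of length $L$. Let $A_1$ be its adjacency operator, and let $A_2$ be
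the one obtained by traversing $\gamma$ $2m$ times.

A closed walk of length $L$ on the first cycle either has winding number
zero or goes straight around once. On the second cycle only the former kind
occurs, and each such walk on the first cycle has two lifts. So \eqref{walk}
gives
$$L\bigl(\Tr(\hol_\gamma^m)+\Tr(\hol_{\gamma'}^m)\bigr)
=\Tr(A_1^L)-\tfrac12\Tr(A_2^L).$$
The operators $A_1,A_2$ act on spaces of dimensions at most $Lr$, $2Lr$, and
their eigenvalues lie in $2\cS$. Thus
$\Tr((\hol_\gamma\oplus\hol_{\gamma'})^m)$ lies in $R$, and its image under
$\chi$ has absolute value at most $2r\cdot2^{mn}$. By the two facts above,
$\lambda\in\ol R$ and $|\chi(\lambda)|\le2^n$.

This bound depends only on the length. The varieties $Z_i^M$ form a loop of
the same length $n$ in $X^M$, and its holonomy for $\cE^{\boxtimes M}$ is
$\hol_\gamma^{\otimes M}$. Hence $|\chi(\lambda)|^M\le2^n$ for every $M$, and
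so $|\chi(\lambda)|\le1$.
\end{proof}

\begin{cor}\label{unitary}
Let $C\to X$ be a morphism from a connected nodal curve, and let $\cE$ be a
pure coefficient on $X$ of rank $r$ with $h^0(C_v,\cE)=r$ for every $v$. Let
$\rho$ be the representation of the fundamental group of the dual graph of
$C$ defined by $\cE$. Then $\chi\circ\Tr\rho$ is the character of a unitary
representation. In particular, an eigenvalue of an element $\rho(\gamma)$
which is algebraic over $\Q$ has a conjugate of absolute value $1$.
\end{cor}

\begin{proof}
Here every $P_z$ is inverse to the evaluation at $z$. So $\rho(\gamma)$ and
$\rho(\gamma)^{-1}$ are holonomies, and every eigenvalue $\lambda$ of
$\rho(\gamma)$ satisfies $|\chi(\lambda)|=1$. The function $\chi\circ\Tr\rho$
is a pseudo-character, hence the character of a semisimple complex
representation \cite[Theorem 1]{Ta}. All eigenvalues in this representation
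have absolute value $1$. So each irreducible constituent has bounded traces,
and hence bounded image by Burnside's theorem. Therefore it is unitary.
\end{proof}

The next consequence does not mention $\chi$. It extends Proposition
\ref{surface} to any negative definite assignment of self-intersection
numbers, whether or not it comes from a surface mapping to $X$.

\begin{cor}\label{definite}
Let $\cN$ be a network in $X$, not necessarily regular, and let $a=(a_{uv})$
be the adjacency matrix of its graph. Let $n=\mathrm{diag}(n_v)$ be a
diagonal matrix with positive rational entries such that $n-a$ is positive
definite. Then $n-A$ is bijective for every pure coefficient $\cE$ on $X$.
\end{cor}

\begin{proof}
The matrix $n^{-1}a$ has non-negative entries, and its eigenvalues are real
and less than $1$. By the Perron--Frobenius theorem its spectral radius
$\rho$ is less than $1$. Expand $\Tr((n^{-1}A)^m)$ as in \eqref{walk}. Each
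walk contributes a positive rational weight times the trace of a holonomy,
and the sum of the weights is $\Tr((n^{-1}a)^m)$. If $r$ is the rank of
$\cE$, Theorem \ref{chi} shows that $\Tr((n^{-1}A)^m)\in\ol R$ and
$$|\chi(\Tr((n^{-1}A)^m))|\le r\,\Tr((n^{-1}a)^m)\le r\,|V|\,\rho^m.$$
So every eigenvalue $\mu$ of $n^{-1}A$ lies in $\ol R$ and satisfies
$|\chi(\mu)|\le\rho$. In particular $\mu\neq1$.
\end{proof}

\section{The monodromy operator over log curves}

We turn to log cohomology, first for curves with coefficients and then for
families. Throughout this section, $X$ is a smooth connected variety and
$g:C\to X$ is any morphism from a connected nodal curve $C=\bigcup_vC_v$
with at least two components. We take $k$ so large that the components and
the nodes are defined over it. Except in Remark \ref{example}, $\cE$ is a
pure coefficient on $X$.

Put
$$K^0:=\bigoplus_vH^0(C_v,\cE),\qquad
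K^1:=\bigoplus_{x\text{ a node}}\cE_{g(x)}.$$
Order the two branches at each node, and let $\delta:K^0\to K^1$ take the
difference of the values on the two branches. Its kernel is $H^0(C,\cE)$.
Let $\partial:K^1\to K^0$ be the transpose of the map $\delta$ for
$\cE^\vee$. By \eqref{proj}, $\partial$ is the signed sum of the maps $P_z$.
If $d_v$ is the number of nodes on $C_v$, we have
\begin{equation}\label{laplace}
(\partial\delta s)_v=d_vs_v-(As)_v.
\end{equation}
We call the elements of $\cH:=\Ker(\partial\delta)$ \emph{harmonic sections}.
The space $\cH$ is stable under Frobenius and contains $H^0(C,\cE)$.

\begin{thm}[Maximum principle]\label{max}
For every component $C_u$, the projection $\cH\to H^0(C_u,\cE)$ is injective.
\end{thm}

\begin{proof}
Remove the vertex $u$ and all edges at $u$ from the network of $C$, and put
$n_v:=d_v$ for $v\ne u$. The matrix $n-a$ of the remaining network is the
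reduced Laplacian of the dual graph of $C$. It is positive definite because
that graph is connected. If $s\in\cH$ and $s_u=0$, then \eqref{laplace} shows
that $(s_v)_{v\ne u}$ is killed by the operator $n-A$ of the remaining
network. So $s=0$ by Corollary \ref{definite}.
\end{proof}

Let $\nu:\Ker\partial\to\Coker\delta$ be the map induced by the identity of
$K^1$. We consider the following condition.

\medskip\noindent
$(*)$\quad No element of $\Lam$ is a Frobenius eigenvalue on
$H^0(C_v,\cE)/H^0(X,\cE)$ for all $v$ simultaneously.
\medskip

It holds if $H^0(X,\cE)=H^0(C_v,\cE)$ for a single $v$, whatever the other
components are. By Proposition \ref{facts} (3), this is so for every $\cE$ if
$X$ is projective and one component is embedded in $X$ as a curve cut out by
successive smooth ample divisors.

\begin{prop}\label{nu}
Put $b:=\min_vh^0(C_v,\cE)$. Then
$$\dim\Ker\nu\le b-h^0(C,\cE),\qquad
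\dim\Coker\nu\le b-h^0(C,\cE^\vee).$$
If $(*)$ holds, then $\nu$ is bijective.
\end{prop}

\begin{proof}
The kernel of $\nu$ is $\delta(\cH)$, of dimension $\dim\cH-h^0(C,\cE)$. The
ranks of $\delta$ and $\partial$ are $\dim K^0-h^0(C,\cE)$ and
$\dim K^0-h^0(C,\cE^\vee)$. It follows that
$\dim\Coker\nu=\dim\cH-h^0(C,\cE^\vee)$. Theorem \ref{max} gives
$\dim\cH\le b$, and this proves the inequalities.

The same theorem embeds $\cH/H^0(X,\cE)$ into $H^0(C_v,\cE)/H^0(X,\cE)$ for
every $v$, compatibly with Frobenius. So $(*)$ implies $\cH=H^0(X,\cE)$. By
Proposition \ref{facts} (1), we then have
$\dim\cH=h^0(X,\cE)=h^0(X,\cE^\vee)$. This number is at most $h^0(C,\cE)$ and
at most $h^0(C,\cE^\vee)$. Hence the kernel and the cokernel of $\nu$ vanish.
\end{proof}

Now let $\ell=p$. Let $\mathcal C$ be a proper regular semistable curve over
$\cO_K$ with special fiber $C_k$. The convergent $F$-isocrystal $g^*\cE$
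defines a module with connection on the rigid generic fiber of $\mathcal C$.
Let $H^1_{\log}(C,\cE)$ be its first de Rham cohomology, tensored with
$\Lam$. This space computes the log crystalline cohomology of $C$ over the
log point \cite[\S 3]{CCDI}, and hence the log convergent cohomology by the
comparison theorem of \cite[\S 2]{Sh}.

We recall the description of its monodromy operator $N$ from \cite{CI} and
\cite[\S\S 2--4]{CCDI}. There are inclusions
$$W_0:=\Coker\delta\ \subset\ W_1:=H^1(C,\cE)\ \subset\
W_2:=H^1_{\log}(C,\cE),$$
and $W_1/W_0=\bigoplus_vH^1(C_v,\cE)$. The residues on the annuli over the
nodes define a map $W_2\to K^1(-1)$ with kernel $W_1$, and $N$ is the
composite
$$W_2\lra K^1(-1)\lra W_0(-1)\subset W_2(-1).$$
By the Mayer--Vietoris sequence for the tubes of the $C_v$, a family of
residues is attained if and only if it is attained on each tube. By the Gysin
sequence of $C_v$, this means that its image in each $H^2(C_v,\cE)$ is zero.
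We saw in the proof of Proposition \ref{surface} that the Gysin map of a
point is $P_z$. So $W_2/W_1=(\Ker\partial)(-1)$.

If $\cE$ has weight $w$, then $\gr^W_i$ is pure of weight $w+i$. The
monodromy-weight conjecture for $(C,\cE)$ says that
$N:\gr^W_2\to\gr^W_0(-1)$ is bijective. This map is $\nu(-1)$, and its kernel
is $\Ker N/W_1$. Proposition \ref{nu} therefore proves the following theorem.

\begin{thm}\label{mw}
Let $\cE$ be a pure overconvergent $F$-isocrystal on $X$, and put
$b:=\min_vh^0(C_v,\cE)$.
\begin{enumerate}
\item The kernel and the cokernel of $N:\gr^W_2\to\gr^W_0(-1)$ have
dimensions at most $b-h^0(C,\cE)$ and $b-h^0(C,\cE^\vee)$. In particular they
are bounded by the rank of $\cE$, independently of $C$ and $g$.
\item If $(*)$ holds, the monodromy-weight conjecture is true for
$H^1_{\log}(C,\cE)$, and the invariant cycle sequence
$$0\lra H^1(C,\cE)\lra H^1_{\log}(C,\cE)\overset{N}{\lra}
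H^1_{\log}(C,\cE)(-1)$$
is exact.
\end{enumerate}
\end{thm}

\begin{rem}\label{example}
Purity on $C$ alone is not enough, even in rank one. Let $C_1,C_2$ meet in
two points, and let $C_3$ meet each of them in one point. Take the constant
coefficient on $C_1$ and $C_2$. On $C_3$ take the coefficient of rank one
attached to a connected \'etale double cover. Glue the first two by the
scalars $1$ and $t$, where $t+t^{-1}=7$, and glue arbitrarily at the other
two nodes. The result is pure of weight zero and has no sections on $C_3$.
The equations for a harmonic section are
$$3s_1=(1+t^{-1})s_2,\qquad 3s_2=(1+t)s_1,$$
and they have a nonzero solution. So the conclusions of Theorems \ref{max}
and \ref{mw} fail for it.
\end{rem}

Finally we treat families, for arbitrary $\ell$. Let $f:\cY\to X$ be a smooth
projective morphism with connected fibers of dimension $m$. Let $\cE_i$ be
the $i$-th higher direct image of the constant coefficient. For $\ell=p$ it
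is Ogus's convergent $F$-isocrystal. It commutes with base change, it is
overconvergent by the case of Berthelot's conjecture proved in \cite{La}, and
it is pure of weight $i$ by \cite{KM}.

Endow $C$ with a log structure of semistable type over the log point. Then
$Y:=\cY\times_XC$, with the inverse image log structure, is a projective
simple normal crossing log scheme. Let $H^n_{\log}(Y)$ be its log crystalline
cohomology if $\ell=p$, and its log \'etale cohomology if $\ell\neq p$.

\begin{thm}\label{family}
If $\cE_{n-1}$ satisfies $(*)$, then the monodromy-weight conjecture is true
for $H^n_{\log}(Y)$. In particular it is then true in degree $n$ for every
proper regular semistable scheme over a $p$-adic ring of integers whose
special fiber is $Y$.
\end{thm}

\begin{proof}
Let $Y_v$ and $Y_x$ be the inverse images of the components and of the nodes
of $C$. We use the weight spectral sequence (\cite{Mo}, \cite{Na1} for
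$\ell=p$; \cite{RZ}, \cite{Ny} for $\ell\ne p$), which degenerates at $E_2$.
As $Y$ has no triple intersections, $H^n_{\log}(Y)$ has only the weights
$n-1$, $n$ and $n+1$, and
\begin{align*}
\gr_{n-1}&=\Coker\Bigl(\bigoplus_vH^{n-1}(Y_v)\to
\bigoplus_xH^{n-1}(Y_x)\Bigr),\\
\gr_{n+1}&=\Ker\Bigl(\bigoplus_xH^{n-1}(Y_x)(-1)\to
\bigoplus_vH^{n+1}(Y_v)\Bigr).
\end{align*}
The maps are the signed restrictions and the signed Gysin maps. Up to sign,
$N:\gr_{n+1}\to\gr_{n-1}(-1)$ is induced by the identity, and the conjecture
asserts that it is bijective. This assertion depends only on the underlying
scheme of $Y$.

The Leray spectral sequence of $Y_v\to C_v$ degenerates by the hard Lefschetz
theorem (for $\ell=p$, see \cite[\S 2]{Mw}). So $H^i(Y_v)\to H^0(C_v,\cE_i)$
is surjective for every $i$. Taking $i=n-1$, we get $\gr_{n-1}=\Coker\delta$
for $\cE=\cE_{n-1}$. The Gysin map above is the transpose of the restriction
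in degree $i=2m-n+1$, and $\cE_{2m-n+1}(m)=\cE^\vee$ by Poincar\'e duality.
Hence $\gr_{n+1}=(\Ker\partial)(-1)$. So the map in question is $\nu(-1)$ up
to sign, and it is bijective by Proposition \ref{nu}.
\end{proof}

\begin{rem}\label{limit}
Without $(*)$, the proof shows that the bounds of Proposition \ref{nu} hold
for $H^n_{\log}(Y)$. To remove $(*)$ from Theorems \ref{mw} and
\ref{family}, one has to show that every harmonic section lies in
$H^0(C,\cE)$. Our method does not give this. It controls only traces, and
only through $\chi$. In the situation of Corollary \ref{unitary}, for
example, it does not exclude that $\rho$ is unipotent and non-trivial.
\end{rem}

\end{document}
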